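\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Sharp estimates for triangle averages]{The sharp range of $L^p$-improving estimates for the triangle averaging operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be the bilinear operator that averages over unit equilateral triangles in $\R^d$. For every $d\ge2$ we determine all exponents $1\le p,q,r\le\infty$ for which $\T$ maps $L^p\times L^q$ to $L^r$. The decisive estimate is the strong-type endpoint
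$$\T:L^{\frac{d+2}{d}}(\R^d)\times L^{\frac{d+2}{d}}(\R^d)\longrightarrow L^{\frac{d+2}{2}}(\R^d).$$
The same proof settles the corresponding question for every nondegenerate simplex.

For $d\ge4$ we also determine the range $0<r<1$, up to its boundary. Here the known necessary conditions are not sufficient, and we find the missing ones. In particular, $\T$ maps $L^p\times L^p$ to $L^{p/2}$ when $p>\frac{d+2}{d+1}$ and fails to do so when $p<\frac{d+2}{d+1}$.
\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$, the pairs $(u,v)\in\R^d\times\R^d$ with $|u|=|v|=|u-v|=1$ form a manifold $\mathcal I$ of dimension $2d-3$. It is a single orbit of $O(d)$, so it carries a unique invariant probability measure $\lambda$. We study the triangle averaging operator
$$\T(f,g)(x)=\int_{\mathcal I}f(x-u)g(x-v)\,d\lambda(u,v)$$
and ask for which exponents
\begin{equation}\label{eq:main}
\|\T(f,g)\|_r\lesssim\|f\|_p\|g\|_q.
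\end{equation}

The linear model is the spherical average, which maps $L^{\frac{d+1}{d}}$ to $L^{d+1}$ by the theorem of Strichartz \cite{Str} and Littman \cite{Lit}. In the plane, Greenleaf, Iosevich, Krause and Liu \cite{GIKL} found the range of \eqref{eq:main} for $r\ge1$, with a restricted strong-type bound at $p=q=r=2$. Estimates in higher dimensions are due to Palsson and Sovine \cite{PS}, to Cook, Lyall and Magyar \cite{CLM}, and to Iosevich, Palsson and Sovine \cite{IPS}. To our knowledge the strongest previous result for $d\ge4$ is that of Iosevich, Palsson and Pham \cite[Theorem~1.1]{IPP}. They prove
\begin{equation}\label{eq:IPP}
\T:L^{\frac{d+1}{d-1}}\times L^{\frac{d^2-1}{d^2-3d+4}}\longrightarrow L^{\frac{d+1}{2}},
\end{equation}
together with the bounds that follow from this and from the earlier estimates by symmetry and interpolation.

\subsection{Notation}
Throughout, $1\le p,q\le\infty$, $0<r\le\infty$ and
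$$(a,b,c)=\left(\tfrac1p,\tfrac1q,\tfrac1r\right).$$
The letter $\sigma$ denotes normalized surface measure on a sphere, $|\mu|$ is the total mass of a measure $\mu$, and $\ell(Q)$ is the side length of a cube $Q$. Constants in $\lesssim$ and $\approx$ may depend on the dimension, the exponents and the simplex under consideration. All our operators are positive, so we work with nonnegative Borel functions.

\subsection{Banach targets}
Borges and Foster \cite[Proposition~14]{BF} showed that \eqref{eq:main} forces
\begin{equation}\label{eq:C1}
c\le a+b\le dc,\qquad da+b\le d-1+c,\qquad a+db\le d-1+c.
\end{equation}
Our first theorem says that there is no other obstruction when $r\ge1$.

\begin{theorem}\label{thm:banach}
Let $d\ge2$ and $1\le p,q,r\le\infty$. Then \eqref{eq:main} holds if and only if \eqref{eq:C1} holds. In particular,
$$\T:L^{\frac{d+2}{d}}(\R^d)\times L^{\frac{d+2}{d}}(\R^d)\longrightarrow L^{\frac{d+2}{2}}(\R^d).$$
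\end{theorem}

The exponents in \eqref{eq:IPP} lie in the interior of this range. With the same $p$ and $r$, the optimal second exponent is $q=\frac{d(d+1)}{d^2-d+2}$, which for $d=4$ is $\frac{10}{7}$ in place of $\frac{15}{8}$.

Theorem~\ref{thm:banach} is a special case of a result on simplices. For affinely independent points $v_0,\dots,v_k\in\R^d$ put
$$\Lambda_v(f_0,\dots,f_k)=\int_{\R^d}\int_{O(d)}\prod_{j=0}^kf_j(x+Rv_j)\,dR\,dx.$$
Partial results for these forms appear in \cite{CLM,IPS}.

\begin{theorem}\label{thm:simplex}
Let $1\le k\le d$ and $a_0,\dots,a_k\in[0,1]$. The estimate $\Lambda_v(f_0,\dots,f_k)\lesssim\prod_j\|f_j\|_{1/a_j}$ holds if and only if
\begin{equation}\label{eq:simplex}
\sum_ia_i\ge1\qquad\text{and}\qquad da_j+\sum_{i\ne j}a_i\le d\quad\text{for every }j.
\end{equation}
\end{theorem}

The central endpoint is $a_0=\dots=a_k=\frac{d}{d+k}$. For $k=1$ it is the Strichartz--Littman theorem. For $k=d$, which includes planar triangles, it can also be deduced from the nonlinear Brascamp--Lieb inequalities of \cite{BCW,BBBCF}. The new cases are $1<k<d$.

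\subsection{Quasi-Banach targets}
The conditions \eqref{eq:C1} allow every triple with $c=a+b$. On that plane the best known estimate was $p=q=\frac{d+1}{d}$, from \cite{IPS}, and the sharp range was left open in \cite{BF}. It turns out that two more pairs of conditions are needed:
\begin{align}
(2d-1)a+3b&\le2d-1+c,&3a+(2d-1)b&\le2d-1+c,\label{eq:C2}\\
(d-1)a+3b&\le d+1,&3a+(d-1)b&\le d+1.\label{eq:C3}
\end{align}

\begin{theorem}\label{thm:quasi}
Let $d\ge4$ and $0<r<1$. If \eqref{eq:main} holds, then so do \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3}. Conversely, \eqref{eq:main} holds if $p,q>1$, $c\le a+b$, and all the other inequalities in \eqref{eq:C1}--\eqref{eq:C3} are strict.
\end{theorem}

Thus, for $d\ge4$, the closure of the set of all triples $(a,b,c)$ for which \eqref{eq:main} holds is the polytope cut out by \eqref{eq:C1}--\eqref{eq:C3}. Taking $a=b$ and $c=2a$ in Theorems~\ref{thm:banach} and~\ref{thm:quasi} gives the following.

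\begin{corollary}
For $d\ge4$, the operator $\T$ maps $L^p\times L^p$ to $L^{p/2}$ if $p>\frac{d+2}{d+1}$, and it does not if $1\le p<\frac{d+2}{d+1}$.
\end{corollary}

Two questions remain for $r<1$. We do not decide the boundary points excluded in Theorem~\ref{thm:quasi}, and we do not determine the range for $d=2,3$. We do show that \eqref{eq:C2} is necessary when $d=3$.

\subsection{Main difficulties}
Fixing one vertex $x$ of a simplex leaves a smaller simplex on a sphere about $x$. This reduction underlies \cite{CLM}. It loses too much at the endpoint if the remaining functions are then measured only by their norms on the sphere. We retain more information, in the form of averages of determinants $|\det(u_1,\dots,u_d)|$, which can be integrated in $x$ without loss. When these averages are small, the functions concentrate near thin cones, and a weighted Schur test turns this concentration into a gain.

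Determinant functionals have a long history in $L^p$-improving problems; see Oberlin \cite{Ob}, Schlag \cite{Sch}, Christ \cite{Ch} and Gressman \cite{Gr1}. Weights given by ellipsoids also appear in Gressman's testing conditions \cite{Gr2} and in the work of Rose \cite{Rose}. Those two papers treat products of linear averages, with no constraint linking the inputs.

For $r<1$ we have to bound the measure of the support of $\T(1_F,1_G)$ as well as its integral. We view the pairs in $F\times G$ at distance one as a graph, and split it into pieces by a two-ends reduction in the manner of Wolff \cite{Wo}. In each piece we count stars and four-cycles. The four-cycles through a given edge are governed by the average over great spheres, which gives the critical estimate for $d\ge5$. Dimension four needs a separate count.

\subsection*{Organization of the paper}
Section~\ref{sec:banach} proves the estimates in Theorems~\ref{thm:banach} and~\ref{thm:simplex}, and Section~\ref{sec:quasi} proves those in Theorem~\ref{thm:quasi}. The examples behind the necessary conditions are in Section~\ref{sec:necessary}.

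\section{The endpoint estimate for simplices}\label{sec:banach}

The induction requires simplices on spheres as well. For linearly independent $v_0,\dots,v_k\in S^d$ put
$$\Lambda_v(f_0,\dots,f_k)=\int_{O(d+1)}\prod_jf_j(Rv_j)\,dR.$$
In this section $X$ is either $\R^d$ or $S^d$.

\begin{proposition}\label{prop:endpoint}
Let $d\ge1$, $0\le k\le d$ and $p=\frac{d+k}{d}$. For every $k$-simplex $v$ in $X$ as above,
$$\Lambda_v(f_0,\dots,f_k)\lesssim\prod_{j=0}^k\|f_j\|_{L^p(X)}.$$
\end{proposition}

\subsection{Three lemmas}
The first lemma is a Schur test for complete graphs, related to Finner's inequality \cite{Fi}.

\begin{lemma}\label{lem:schur}
Let $\mu_1,\dots,\mu_k$ be finite measures, and let $K_{ij}(y_i,y_j)=K_{ji}(y_j,y_i)\ge0$ be bounded kernels. Suppose that $\int\prod_{i\ne j}K_{ij}(y_i,y_j)\,d\mu_j(y_j)\le C_j$ for every $j$ and all $(y_i)_{i\ne j}$. Then
$$\int\prod_jf_j(y_j)\prod_{i<j}K_{ij}(y_i,y_j)\,d\mu_1\cdots d\mu_k\le\prod_jC_j^{1/2}\|f_j\|_{L^2(\mu_j)}.$$
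\end{lemma}

\begin{proof}
For $k=1$ this is the Cauchy--Schwarz inequality. For $k>1$ write the left side as $\int f_kW\,d\mu_k$. For fixed $y_k$, the measures $K_{jk}(\cdot,y_k)\mu_j$ with $j<k$ satisfy the hypothesis with the same constants $C_j$. By induction,
$$W(y_k)^2\le\prod_{j<k}C_j\int f_j(y_j)^2K_{jk}(y_j,y_k)\,d\mu_j(y_j).$$
Integrating in $y_k$ and using the hypothesis for $j=k$, we get $\int W^2d\mu_k\le C_k\prod_{j<k}C_j\|f_j\|_{L^2(\mu_j)}^2$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:john}
Let $\mu$ be a compactly supported probability measure on $\R^n$ that is not supported in a proper subspace. There is $A\in GL(n)$ such that
$$\int|Ay|\,d\mu(y)\le n^{3/2},\qquad|\det A|^{-1}\le\int|\det(y_1,\dots,y_n)|\,d\mu(y_1)\cdots d\mu(y_n).$$
\end{lemma}

\begin{proof}
The function $\xi\mapsto\int|y\cdot\xi|\,d\mu$ is a norm. By John's theorem there is $A$ with $|\xi|\le\int|Ay\cdot\xi|\,d\mu\le\sqrt n|\xi|$ for all $\xi$. Summing the upper bound over an orthonormal basis gives the first claim. The lower bound gives $\int\dist(Ay,E)\,d\mu\ge1$ for every proper subspace $E$. Write $|\det(Ay_1,\dots,Ay_n)|$ as the product of the distances from $Ay_i$ to the span of its predecessors. Integrating in $y_n,\dots,y_1$ in turn shows that its integral is at least $1$.
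\end{proof}

We identify each tangent space $T_xX$ isometrically with $\R^d$; nothing below depends on the choice. In the Euclidean case $\exp_x\xi=x+\xi$.

\begin{lemma}\label{lem:det}
Let $t_1,\dots,t_d>0$, with $t_i<\pi$ if $X=S^d$. For nonnegative $F_i\in C_c(X)$,
$$\int_X\int_{(S^{d-1})^d}|\det(u_1,\dots,u_d)|\prod_{i=1}^dF_i(\exp_xt_iu_i)\,d\sigma(u_i)\,dx\lesssim\prod_{i=1}^d\|F_i\|_1.$$
\end{lemma}

\begin{proof}
Fix $y_1,\dots,y_d\in X$. The map $x\mapsto(\dist(x,y_i))_i$ has Jacobian $|\det(u_1,\dots,u_d)|$, where $u_i$ is the unit vector at $x$ pointing to $y_i$. A value taken at a point of nonzero Jacobian is taken at most twice, because its preimage is the intersection of a line with a sphere. The area formula therefore gives, for small $\delta$,
$$\int_X|\det(u_1,\dots,u_d)|\prod_i\delta^{-1}1_{\{|\dist(x,y_i)-t_i|<\delta\}}\,dx\lesssim1.$$
Integrate against $\prod_iF_i(y_i)\,dy_i$, pass to polar coordinates about $x$, and let $\delta\to0$ using Fatou's lemma.
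\end{proof}

\subsection{A pointwise estimate}
Let $d\ge2$ and $1\le k\le d$, and let $\omega_1,\dots,\omega_k\in S^{d-1}$ be linearly independent. Put
$$L(g_1,\dots,g_k)=\int_{O(d)}\prod_{j=1}^kg_j(R\omega_j)\,dR$$
and
$$n=d-k+1,\qquad p=\frac{d+k}{d},\qquad p_0=\frac{d+k-2}{d-1}.$$
Given $g_j\ge0$, let $G_j=g_j^p$ and
$$D_j=\int|\det(u_1',\dots,u_n',(u_l)_{l\ne j})|\prod_{i=1}^nG_j(u_i')\,d\sigma(u_i')\prod_{l\ne j}G_l(u_l)\,d\sigma(u_l).$$
So $G_j$ occurs $n$ times in $D_j$, and every other $G_l$ occurs once.

\begin{lemma}\label{lem:pointwise}
Assume that $L$ is bounded on $L^{p_0}(S^{d-1})\times\dots\times L^{p_0}(S^{d-1})$. Then for continuous $g_j\ge0$,
$$L(g_1,\dots,g_k)^{d+k}\lesssim D_1\cdots D_k.$$
\end{lemma}

\begin{proof}
Let $U_j=S^{d-1}\cap B(\omega_j,\epsilon_0)$, where $\epsilon_0$ is a small constant. Finitely many rotations of $U_1\times\dots\times U_k$ cover the orbit of $(\omega_1,\dots,\omega_k)$. After inserting continuous cutoffs and rotating, we may assume that $g_j$ is supported in $U_j$. Both sides have degree $d+k$ in each $g_j$, so we may also assume that $\int G_j\,d\sigma=1$.

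Let $K_{ij}^\delta(u,u')=\delta^{-1}1_{\{|u\cdot u'-\omega_i\cdot\omega_j|<\delta\}}$. The map $(u_j)\mapsto(u_i\cdot u_j)_{i<j}$ is a submersion along the orbit, and the orbit is one of its level sets. By the coarea formula and uniqueness of the invariant measure,
\begin{equation}\label{eq:limit}
L(h_1,\dots,h_k)=C\lim_{\delta\to0}\int\prod_{i<j}K_{ij}^\delta(u_i,u_j)\prod_jh_j(u_j)\,d\sigma(u_j)
\end{equation}
for continuous $h_j$.

\emph{The weights.} Fix $j$, and let $E$ be the $n$-dimensional orthogonal complement of $\{\omega_l:l\ne j\}$. Since $D_j$ is an average, there are $e_l\in U_l$, $l\ne j$, with
$$\int|\det(u_1',\dots,u_n',(e_l)_{l\ne j})|\prod_iG_j(u_i')\,d\sigma(u_i')\le D_j.$$
Let $P$ be the projection onto $E$ along the span of the $e_l$. For small $\epsilon_0$ this determinant is comparable to $|\det_E(Pu_1',\dots,Pu_n')|$. The image of $G_j\sigma$ under $P$ gives no mass to proper subspaces of $E$. So Lemma~\ref{lem:john} provides $A\in GL(E)$ such that $N_j(u)=|APu|$ satisfies
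\begin{equation}\label{eq:weight}
\int G_jN_j\,d\sigma\lesssim1,\qquad|\det A|^{-1}\lesssim D_j.
\end{equation}

We claim that, uniformly in $\delta>0$ and in $u_l\in U_l$,
\begin{equation}\label{eq:test}
\int_{U_j}N_j(u)^{-n}\prod_{l\ne j}K_{jl}^\delta(u,u_l)\,d\sigma(u)\lesssim D_j.
\end{equation}
Consider the map
$$\Psi(\xi)=\bigl(P\xi,(u_l\cdot\xi/|\xi|)_{l\ne j}\bigr)\in E\times\R^{k-1}.$$
When $\xi=\omega_j$ and $e_l=u_l=\omega_l$, its differential is invertible. Indeed, a vector $\zeta$ in the kernel lies in the span of the $\omega_l$ with $l\ne j$. The component of $\zeta$ orthogonal to $\omega_j$ is orthogonal to all of $\omega_1,\dots,\omega_k$ and lies in their span, so it vanishes. Hence $\zeta=0$.

It follows that, for small $\epsilon_0$, the map $\Psi$ is injective on $B(\omega_j,2\epsilon_0)$ with Jacobian $\approx1$, and that $|P\xi|\approx1$ there. This is uniform in $e_l$ and $u_l$. Replace the integral in \eqref{eq:test} by the comparable integral over $\{tu:u\in U_j,\ |t-1|<\epsilon_0\}$, and change variables by $\Psi$. Each kernel integrates to $2$, which leaves the bound
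$$C\int_{\{w\in E:\,|w|\approx1\}}|Aw|^{-n}\,dw\approx|\det A|^{-1}\lesssim D_j.$$
The middle step is the polar formula for the volume of $\{|Aw|\le1\}$. This proves \eqref{eq:test}.

\emph{Interpolation.} Apply Lemma~\ref{lem:schur} to the measures $N_j^{-n}\sigma$ on $U_j$, and use \eqref{eq:limit} and \eqref{eq:test}. For continuous $h_j\ge0$ supported in $U_j$ we obtain
\begin{equation}\label{eq:L2}
L(h_1,\dots,h_k)\lesssim\prod_jD_j^{1/2}\|h_jN_j^{n/2}\|_2.
\end{equation}
Let $H_j=G_jN_j^{n/d}$. Since $n\le d$, Jensen's inequality and \eqref{eq:weight} give $\int H_j\,d\sigma\lesssim1$. With $\theta=\frac{2}{d+k}$ we have $\frac1p=\frac\theta2+\frac{1-\theta}{p_0}$ and $\frac{n}{dp}=\frac{n\theta}{2}$. Therefore
$$g_j=\bigl(H_j^{1/2}N_j^{-n/2}\bigr)^\theta\bigl(H_j^{1/p_0}\bigr)^{1-\theta}.$$
Apply H\"older's inequality on $O(d)$. We estimate the first resulting factor by \eqref{eq:L2} and the second by the hypothesis, and get $L(g_1,\dots,g_k)\lesssim\prod_jD_j^{\theta/2}$.
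\end{proof}

\subsection{Proofs of Theorems~\ref{thm:banach} and~\ref{thm:simplex}}

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
The case $k=0$ is trivial, and the case $d=k=1$ is the Cauchy--Schwarz inequality. Let $d\ge2$ and $k\ge1$, and assume the proposition for $(d-1,k-1)$. Each vertex of the moving simplex is distributed according to the measure of $X$. By approximation almost everywhere and Fatou's lemma, we may therefore take $f_j\in C_c(X)$.

Write $v_j=\exp_{v_0}t_j\omega_j$ with $t_j=\dist(v_0,v_j)$. The unit vectors $\omega_1,\dots,\omega_k$ are linearly independent, and
$$\Lambda_v(f_0,\dots,f_k)=\int_Xf_0(x)L(f_{1,x},\dots,f_{k,x})\,dx,\qquad f_{j,x}(u)=f_j(\exp_xt_ju).$$
The induction hypothesis on $S^{d-1}$ is exactly the assumption of Lemma~\ref{lem:pointwise}. Let $D_j(x)$ be the quantities associated with the functions $f_{j,x}$. Since $p'=\frac{d+k}{k}$, that lemma, H\"older's inequality and Lemma~\ref{lem:det} give
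$$\int_XL(f_{1,x},\dots,f_{k,x})^{p'}dx\lesssim\prod_{j=1}^k\Bigl(\int_XD_j(x)\,dx\Bigr)^{1/k}\lesssim\prod_{j=1}^k\|f_j^p\|_1^{d/k}=\prod_{j=1}^k\|f_j\|_p^{p'}.$$
One more application of H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Necessity is shown in Section~\ref{sec:necessary}. Call $\vec a=(a_0,\dots,a_k)$ admissible if the estimate holds. Admissible vectors form a convex set, by H\"older's inequality. For nonempty $S\subset\{0,\dots,k\}$, the vector $w_S=\frac{d}{d+|S|-1}1_S$ is admissible, by Proposition~\ref{prop:endpoint} for the face $(v_j)_{j\in S}$.

Let $\vec a$ satisfy \eqref{eq:simplex}. Relabel so that $a_0\ge\dots\ge a_k$, and put $a_{k+1}=0$. Then
$$\vec a=\sum_{m=0}^k\frac{d+m}{d}(a_m-a_{m+1})\,w_{\{0,\dots,m\}}.$$
The coefficients are nonnegative, and their sum is $t=(da_0+a_1+\dots+a_k)/d\le1$. So $\vec a/t$ is admissible. So is $\vec a/\sum_ia_i$, which is a convex combination of the vectors $w_{\{j\}}$. The vector $\vec a$ lies between these two.
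\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
For a unit equilateral triangle $v$ we have $\Lambda_v(f_0,f,g)=\int f_0\T(f,g)$. By duality, \eqref{eq:main} is the estimate of Theorem~\ref{thm:simplex} with $\vec a=(1-c,a,b)$. For this vector, \eqref{eq:simplex} is \eqref{eq:C1}.
\end{proof}

\section{Estimates with quasi-Banach targets}\label{sec:quasi}

In this section $d\ge4$ and $r<1$.

\subsection{Unit distance graphs}
Let $\sigma_z$ be normalized measure on the unit sphere $S_z$ centered at $z$. The pairs $(y,z)$ with $|y-z|=1$ carry the measure $d\nu=d\sigma_z(y)\,dz=d\sigma_y(z)\,dy$. A \emph{graph} is a Borel set $\Gamma$ of such pairs, which we call \emph{edges}. For a given graph, $\mu_z$ is the restriction of $\sigma_z$ to $\{y:(y,z)\in\Gamma\}$, and $\mu_y'$ is the restriction of $\sigma_y$ to $\{z:(y,z)\in\Gamma\}$. Put
$$T_\Gamma(x)=\int_{\mathcal I}1_\Gamma(x-u,x-v)\,d\lambda(u,v),\qquad h(\Gamma)=|\{T_\Gamma>0\}|.$$
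If $\Gamma$ consists of all edges in $F\times G$, then $T_\Gamma=\T(1_F,1_G)$. In general $\int T_\Gamma=\nu(\Gamma)$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|T_\Gamma\|_r\le\nu(\Gamma)h(\Gamma)^{c-1}.
\end{equation}

For cubes $Q,Q'$ of side at most one,
\begin{equation}\label{eq:support}
\Gamma\subset Q\times Q'\quad\Longrightarrow\quad h(\Gamma)\lesssim\ell(Q)\ell(Q').
\end{equation}
Indeed, fix an edge $(y_0,z_0)\in\Gamma$. Where $T_\Gamma(x)>0$ we have $|x-y_0|=1+O(\ell(Q))$ and $|x-z_0|=1+O(\ell(Q'))$. Cylindrical coordinates about the line $y_0z_0$ show that these two distances have a locally bounded joint density when $d\ge3$.

We shall count stars with $j=2$ or $3$ edges. Let $y_1,\dots,y_j$ be affinely independent with circumradius $\rho<1$. Then $\Sigma=\bigcap_iS_{y_i}$ is a $(d-j)$-sphere of radius $R=\sqrt{1-\rho^2}$. Put $V=|(y_2-y_1)\wedge\dots\wedge(y_j-y_1)|$. For $z\in\Sigma$ we have $|(y_1-z)\wedge\dots\wedge(y_j-z)|=RV$. The coarea formula therefore gives, for $\Phi\ge0$,
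\begin{equation}\label{eq:coarea}
\iint\Phi(z,y_1,\dots,y_j)\prod_id\sigma_z(y_i)\,dz=C\int_{\{\rho<1\}}\frac{R^{d-j-1}}{V}\avg_{z\in\Sigma}\Phi\;dy_1\cdots dy_j.
\end{equation}
When $j=2$ we have $V=|y_1-y_2|$. When $j=3$,
\begin{equation}\label{eq:circum}
2\rho V=|y_1-y_2|\,|y_1-y_3|\,|y_2-y_3|.
\end{equation}

The next lemma comes from counting four-cycles.

\begin{lemma}\label{lem:cycle}
Let $s=\frac{2}{d-1}$, and let $\Gamma\subset F\times G$ be a graph, where $F$ and $G$ are bounded. Suppose that for all $(y,z)\in\Gamma$,
$$\int|y-y'|^{-s}\,d\mu_z(y')\le U,\qquad\int|z-z'|^{-s}\,d\mu_y'(z')\le U'.$$
Then $\nu(\Gamma)^3\lesssim(UU')^{\frac{d-1}{d}}|F|^2|G|^2$.
\end{lemma}

\begin{proof}
With $C$, $R$ and $\Sigma=S_y\cap S_{y'}$ as in \eqref{eq:coarea}, let
$$W(y,y')=\frac{CR^{d-3}}{|y-y'|}\avg_{z'\in\Sigma}1_\Gamma(y,z')1_\Gamma(y',z'),$$
and put $W=0$ if $|y-y'|\ge2$. By \eqref{eq:coarea}, $\iint W=\int|\mu_z|^2dz\ge\nu(\Gamma)^2/|G|$. Cauchy--Schwarz and a second use of \eqref{eq:coarea} give
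\begin{equation}\label{eq:cycles}
\frac{\nu(\Gamma)^4}{|F|^2|G|^2}\le\iint W^2=\int_\Gamma\int W(y,y')\,d\mu_z(y')\,d\nu(y,z).
\end{equation}

We parametrize spheres by chords. Suppose that an $m$-sphere of radius $R$ passes through $y$, and that the line through $y$ with direction $\omega\in S^m$ meets it again at $y'$. Normalized measure on the sphere is then the image of $(|y'-y|/R)^{m-1}d\sigma(\omega)$. This holds because the map doubles the polar angle $\theta$, and $|y'-y|=2R|\cos\theta|$.

Fix $(y,z)\in\Gamma$ and let $e=z-y$. Write $y'=y+2(e\cdot\omega)\omega\in S_z$ and $z'=z-2(e\cdot\omega')\omega'\in S_y$. The sphere $\Sigma$ passes through $z$ and lies in $z+\omega^\perp$, so it is traced out by $\omega'\perp\omega$. Use the chord formula with $m=d-1$ and with $m=d-2$, and drop the factor $1_\Gamma(y',z')$. The inner integral in \eqref{eq:cycles} is then at most
$$C\int_{S^{d-1}}\int_{S^{d-1}\cap\omega^\perp}\phi(\omega)\psi(\omega')\,d\sigma(\omega')\,d\sigma(\omega),$$
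where $\phi(\omega)=1_\Gamma(y',z)|y'-y|^{d-3}$ and $\psi(\omega')=1_\Gamma(y,z')|z'-z|^{d-3}$.

By Proposition~\ref{prop:endpoint} on $S^{d-1}$ with $k=1$, this is $\lesssim\|\phi\|_{\frac{d}{d-1}}\|\psi\|_{\frac{d}{d-1}}$. Since $\frac{d(d-3)}{d-1}-(d-2)=-s$, we have
$$\int\phi^{\frac{d}{d-1}}\,d\sigma=\int|y-y'|^{-s}\,d\mu_z(y')\le U,$$
and likewise for $\psi$. Insert this in \eqref{eq:cycles}.
\end{proof}

\subsection{Decomposing a graph}
Fix a power of two $\ell_0\le\frac{1}{2\sqrt d}$. Let $F$ and $G$ be Borel subsets of two dyadic cubes of side $\ell_0$, with $\tau=|F||G|>0$, and let $0<\varepsilon<1$. We write $A\lessapprox B$ for $A\le C_\varepsilon\tau^{-C\varepsilon}B$, where $C$ does not depend on $\varepsilon$. In particular $\log\frac1\tau\lessapprox1$.

Put $\alpha=\frac{d}{d+1}$ and $\beta=\frac{d+1}{d+2}$. Let $\mathcal V$ consist of the points
\begin{equation}\label{eq:vertices}
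(1,0,1),\quad(\alpha,\alpha,1),\quad\left(1,\tfrac12,\tfrac32\right),\quad\left(1,\tfrac23,2\right),\quad\left(\beta,\beta,\tfrac{d+4}{d+2}\right)
\end{equation}
and their images under $(a,b,c)\mapsto(b,a,c)$.

\begin{proposition}\label{prop:pieces}
Suppose that $\tau$ is small enough in terms of $\varepsilon$, and let $\Gamma\subset F\times G$ be a graph with $\nu(\Gamma)\ge\tau$. There are finitely many disjoint sets $F_i\subset F$, disjoint sets $G_i\subset G$ and graphs $\Gamma_i\subset\Gamma\cap(F_i\times G_i)$ such that $\sum_i\nu(\Gamma_i)\gtrapprox\nu(\Gamma)$ and
\begin{equation}\label{eq:piece}
\nu(\Gamma_i)h(\Gamma_i)^{c-1}\lessapprox|F_i|^a|G_i|^b\qquad\text{for all }(a,b,c)\in\mathcal V.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the two-ends reduction.} Let $\kappa$ be the largest power of two not exceeding $\tau^\varepsilon$. A \emph{block} is a graph $\widetilde\Gamma$ together with sets and dyadic cubes such that $\widetilde\Gamma\subset\widetilde F\times\widetilde G\subset Q\times Q'$. Within a block, call $z$ \emph{concentrated} if some open ball of radius $\kappa\ell(Q)$ has $\mu_z$-measure greater than $|\mu_z|/16$. Define concentrated points $y$ in the same way, using $\mu_y'$ and $\kappa\ell(Q')$. The block is \emph{spread} if the edges with concentrated $z$ have measure at most $\nu(\widetilde\Gamma)/16$, and the same holds for $y$.

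Suppose that a block fails the condition for $z$. To each concentrated $z$ assign, measurably, a dyadic cube $Q(z)\subset Q$ of side $\kappa\ell(Q)$ with $\mu_z(Q(z))\ge3^{-d}|\mu_z|/16$. For each dyadic $P\subset Q$ of that side, form a new block in $P\times Q'$ by restricting $\widetilde\Gamma$ to
$$(\widetilde F\cap P)\times\{z\in\widetilde G:Q(z)=P\}.$$
The new blocks have disjoint vertex sets on each side, and together they retain a fixed fraction of $\nu(\widetilde\Gamma)$. If instead the condition for $y$ fails, exchange the roles of the two sides.

Starting from $\Gamma$, split each block until it is spread or one of its cubes has side at most $\tau$. Every branch ends after $O(1/\varepsilon)$ splittings. So the final blocks have total measure at least $\nu(\Gamma)/C_\varepsilon$.

Discard the final blocks with $\nu(\widetilde\Gamma)\le\tau^2(|\widetilde F|+|\widetilde G|)$. Their total measure is at most $2\tau^2$, so for small $\tau$ at least half of the measure survives. If $\ell(Q)\le\tau$, then $|\mu_z|\lesssim\tau^{d-1}\le\tau^3$ for all $z$, and the block has been discarded. The same is true if $\ell(Q')\le\tau$. Hence all surviving blocks are spread. Their vertex sets will be the sets $F_i$ and $G_i$.

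From now on $\Gamma\subset F\times G\subset Q\times Q'$ denotes one surviving block, while $\tau$ keeps its original value. Write $I=\nu(\Gamma)$, $\ell=\ell(Q)$ and $\ell'=\ell(Q')$. Let $\Gamma^\circ$ be the set of edges $(y,z)$ such that neither endpoint is concentrated and
\begin{equation}\label{eq:degrees}
|\mu_z|\ge\frac{I}{16|G|},\qquad|\mu_y'|\ge\frac{I}{16|F|}.
\end{equation}
Then $\nu(\Gamma^\circ)\ge\frac34I$, and both lower bounds in \eqref{eq:degrees} are at least $\tau^2/16$. It remains to find a subgraph of $\Gamma$ of measure $\gtrapprox I$ that satisfies \eqref{eq:piece}.

\emph{Step 2: the first four points.} We have $I\le|F|$, and $I\lesssim(|F||G|)^\alpha$ by Proposition~\ref{prop:endpoint} with $k=1$.

Call a tuple \emph{separated} if its points are at mutual distance at least $\kappa\ell$. Let $j\in\{2,3\}$. If $z$ is not concentrated, the separated $j$-tuples have $\mu_z^{\otimes j}$-measure at least $\frac12|\mu_z|^j$. Integrate over those $z$ that also satisfy \eqref{eq:degrees}, and apply \eqref{eq:coarea} and \eqref{eq:circum}. Since $d\ge4$, we have $R^{d-j-1}\le1$, and we find
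$$\frac{I^2}{|G|}\lesssim\frac{|F|^2}{\kappa\ell},\qquad\frac{I^3}{|G|^2}\lesssim\frac{|F|^3}{(\kappa\ell)^3}.$$
As $h(\Gamma)\lesssim\ell$ by \eqref{eq:support}, these give \eqref{eq:piece} at $(1,\frac12,\frac32)$ and $(1,\frac23,2)$. The reflected points follow by symmetry. All these bounds pass to subgraphs.

For the last point of \eqref{eq:vertices}, it suffices to find a subgraph $\Gamma'$ with
\begin{equation}\label{eq:goal}
\nu(\Gamma')\gtrapprox I,\qquad I^{d+2}h(\Gamma')^2\lessapprox(|F||G|)^{d+1}.
\end{equation}

\emph{Step 3: the last point when $d\ge5$.} Let $s=\frac{2}{d-1}$. For $(y,z)\in\Gamma^\circ$, let $P(y,z)$ be the largest dyadic cube $P\subset Q$ containing $y$ that maximizes $\mu_z(P)\ell(P)^{-s}$. This ratio is at least $\tau^2/16$ for $P=Q$, and it is always $\lesssim\ell(P)^{d-1-s}\le\ell(P)^2$. So the maximum is attained, and $\ell(P(y,z))\gtrsim\tau$. Define $P'(y,z)\subset Q'$ in the same way, using $\mu_y'$.

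By pigeonholing, there are numbers $\eta,\eta',m,m'$ and a graph $\Gamma^*\subset\Gamma^\circ$ with $\nu(\Gamma^*)\gtrapprox I$ on which $P(y,z)$ has side $\eta$, $P'(y,z)$ has side $\eta'$, and
$$m\le\mu_z(P(y,z))<2m,\qquad m'\le\mu_y'(P'(y,z))<2m'.$$
Note that $m\eta^{-s}\gtrsim\tau^2$. Let $\mu_z^*\le\mu_z$ be the measures associated with $\Gamma^*$. A dyadic cube $P\subset Q$ with $\mu_z^*(P)>0$ contains a point $y$ with $(y,z)\in\Gamma^*$. By maximality, $\mu_z^*(P)\le2m\eta^{-s}\ell(P)^s$. Use this at dyadic scales above $\tau$, and use $\mu_z^*(P)\lesssim\ell(P)^{d-1}$ at smaller scales. We get
$$\int|y-y'|^{-s}\,d\mu_z^*(y')\lesssim m\eta^{-s}\log\tfrac1\tau+\tau^{d-1-s}\lessapprox m\eta^{-s}.$$
The same holds on the other side. Put
$$\Theta=(mm')^{\frac{d-1}{d}}(\eta\eta')^{-\frac2d}.$$
Lemma~\ref{lem:cycle} shows that every graph $\widetilde\Gamma\subset\Gamma^*\cap(\widetilde F\times\widetilde G)$ satisfies
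\begin{equation}\label{eq:Theta}
\nu(\widetilde\Gamma)^3\lessapprox\Theta|\widetilde F|^2|\widetilde G|^2.
\end{equation}

We use \eqref{eq:Theta} twice. First, taking $\widetilde\Gamma=\Gamma^*$ gives
\begin{equation}\label{eq:global}
\Theta^{-1}\lessapprox|F|^2|G|^2I^{-3}.
\end{equation}
Second, for dyadic cubes $P,P'$ of sides $\eta,\eta'$ let $I_{PP'}=\nu(\Gamma\cap(P\times P'))$. Call the pair \emph{full} if
$$\nu(\Gamma^*\cap(P\times P'))\ge\frac{\nu(\Gamma^*)}{2I}I_{PP'}>0.$$
Let $\Gamma'$ be the part of $\Gamma^*$ that lies in full pairs, and let $M$ be the number of full pairs. Then $\nu(\Gamma')\ge\frac12\nu(\Gamma^*)$, so $M\ge1$.

The graph $\Gamma^*\cap(P\times P')$ lies in the product of $\{y\in P:\mu_y'(P')\ge m'\}$ and $\{z\in P':\mu_z(P)\ge m\}$. These sets have measures at most $I_{PP'}/m'$ and $I_{PP'}/m$. For a full pair, \eqref{eq:Theta} therefore gives $I_{PP'}^3\lessapprox\Theta I_{PP'}^4(mm')^{-2}$. That is, $(mm')^2\lessapprox\Theta I_{PP'}$. Summing over the full pairs, we obtain $(mm')^2\lessapprox\Theta I/M$.

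Now \eqref{eq:support} and the definition of $\Theta$ give
$$h(\Gamma')^2\lesssim M^2(\eta\eta')^2=M^2(mm')^{d-1}\Theta^{-d}\lessapprox M^{\frac{5-d}{2}}I^{\frac{d-1}{2}}\Theta^{-\frac{d+1}{2}}.$$
Since $d\ge5$, the power of $M$ is at most one. Inserting \eqref{eq:global} yields \eqref{eq:goal}.

\emph{Step 4: the last point when $d=4$.} We show that $\Gamma'=\Gamma$ works. For $|\mu_z|>0$, let $w(z)$ be the least power of two such that some two-dimensional plane $\Pi_z\ni z$ satisfies
$$\mu_z\{y:\dist(y,\Pi_z)\le w(z)\}\ge\tfrac34|\mu_z|.$$
A least power exists because a $w$-neighborhood of such a plane has $\sigma_z$-measure $O(w^2)$. We take the directions of the planes from a fixed countable dense set, which makes the choices measurable. By minimality and density, every plane $\Pi\ni z$ satisfies
\begin{equation}\label{eq:plane}
\mu_z\{y:\dist(y,\Pi)>w(z)/4\}\ge\tfrac14|\mu_z|.
\end{equation}
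Define $w'(y)$ and $\Pi_y'$ in the same way from $\mu_y'$. Let $\Gamma^*$ be the set of $(y,z)\in\Gamma^\circ$ with $\dist(y,\Pi_z)\le w(z)$ and $\dist(z,\Pi_y')\le w'(y)$. Then $\nu(\Gamma^*)\ge I/4$.

With $R$ and $V$ associated with $(y_1,y_2,y_3)$, consider
$$J=\int_{\Gamma^*}\iint_{\text{separated}}\Bigl(\frac{RV}{w'(y_1)}\Bigr)^{1/2}d\mu_z(y_2)\,d\mu_z(y_3)\,d\nu(y_1,z).$$
Fix $(y_1,z)\in\Gamma^*$. The points $y_2$ with $|y_1-y_2|\ge\kappa\ell$ have measure at least $\frac{15}{16}|\mu_z|$. They satisfy $|(y_1-z)\wedge(y_2-z)|\ge\kappa\ell/2$, because $Q$ has diameter at most $\frac12$. For each of them apply \eqref{eq:plane} to the plane through $z,y_1,y_2$. It gives a set of $y_3$ of measure at least $\frac18|\mu_z|$ for which the triple is separated and $RV\gtrsim\kappa\ell w(z)$. Hence
\begin{equation}\label{eq:Jlower}
J\gtrsim(\kappa\ell)^{1/2}\int_{\Gamma^*}\Bigl(\frac{w(z)}{w'(y)}\Bigr)^{1/2}|\mu_z|^2\,d\nu(y,z).
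\end{equation}

For an upper bound, fix $y_1,y_2,y_3$. The circle $\Sigma$ is given by
$$z-y_1=\rho e_0+R(e_1\cos t+e_2\sin t)$$
with $e_0,e_1,e_2$ orthonormal. Their span contains a unit vector $\xi$ normal to $\Pi_{y_1}'$. Then $\xi\cdot(z-y_1)=A+B\cos(t-t_0)$ with $|A|+|B|\ge\min(\rho,R)\ge\rho R$. We use the elementary bound
$$\bigl|\{t\in[0,2\pi]:|A+B\cos t|\le w\}\bigr|\lesssim\Bigl(\frac{w}{|A|+|B|}\Bigr)^{1/2}.$$
It shows that the proportion of $z\in\Sigma$ with $(y_1,z)\in\Gamma^*$ is $\lesssim(w'(y_1)/\rho R)^{1/2}$. By \eqref{eq:coarea} and \eqref{eq:circum},
$$J\lesssim\int_{F^3,\ \text{separated}}(\rho V)^{-1/2}\,dy_1\,dy_2\,dy_3\lesssim(\kappa\ell)^{-3/2}|F|^3.$$

Combining this with \eqref{eq:Jlower}, and then exchanging the two sides, we get
$$\int_{\Gamma^*}\Bigl(\frac{w}{w'}\Bigr)^{1/2}|\mu_z|^2\,d\nu\lessapprox\frac{|F|^3}{\ell^2},\qquad\int_{\Gamma^*}\Bigl(\frac{w'}{w}\Bigr)^{1/2}|\mu_y'|^2\,d\nu\lessapprox\frac{|G|^3}{\ell'^2}.$$
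The widths cancel under the Cauchy--Schwarz inequality. With \eqref{eq:degrees} this gives
$$\frac{I^6}{|F|^2|G|^2}\lesssim\Bigl(\int_{\Gamma^*}|\mu_z||\mu_y'|\,d\nu\Bigr)^2\lessapprox\frac{|F|^3|G|^3}{(\ell\ell')^2}.$$
Since $h(\Gamma)\lesssim\ell\ell'$, this is \eqref{eq:goal} for $d=4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quasi}}
Necessity is shown in Section~\ref{sec:necessary}. We first prove that, for $F$ and $G$ as above,
\begin{equation}\label{eq:restricted}
\|\T(1_F,1_G)\|_r\lessapprox|F|^a|G|^b
\end{equation}
whenever $c>1$ and \eqref{eq:C1}--\eqref{eq:C3} hold. The left side is $O(1)$, so we may assume that $\tau$ is small.

The triples that satisfy the inequality in \eqref{eq:piece} form a convex set. This set is stable under decreasing $a$ or $b$ and under increasing $c$, since $|F_i|$, $|G_i|$ and $h(\Gamma_i)$ are all $O(1)$. In particular it contains $(0,0,1)$. We check that it contains our triple. By symmetry assume that $b\le a$. By \eqref{eq:C3}, the point $(a,b)$ lies in one of the following polygons. Each is listed with a plane that contains the points of $\mathcal V\cup\{(0,0,1)\}$ above its vertices.
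$$\begin{array}{ll}
\operatorname{conv}\{(0,0),(1,0),(\alpha,\alpha)\},&c=1,\\[2pt]
\operatorname{conv}\{(1,0),(1,\frac12),(\alpha,\alpha)\},&c=da+b-(d-1),\\[2pt]
\operatorname{conv}\{(1,\frac12),(1,\frac23),(\beta,\beta),(\alpha,\alpha)\},\quad&c=(2d-1)(a-1)+3b.
\end{array}$$
Our triple lies on or above all three planes, by $c>1$, \eqref{eq:C1} and \eqref{eq:C2}. So the inequality in \eqref{eq:piece} holds for it.

Recall that $\|\cdot\|_r^r$ is subadditive. For the graphs of Proposition~\ref{prop:pieces}, \eqref{eq:holder} gives
$$\Bigl\|\sum_iT_{\Gamma_i}\Bigr\|_r^r\lessapprox\sum_i|F_i|^{ar}|G_i|^{br}\le|F|^{ar}|G|^{br}.$$
The last step uses disjointness and H\"older's inequality, with $ar+br\ge1$.

Start with the graph of all edges in $F\times G$. Remove $\bigcup_i\Gamma_i$, and repeat for as long as the remaining graph has measure at least $\tau$. Each round removes a fraction $\gtrapprox1$ of the measure, so the number of rounds is $\lessapprox1$. By \eqref{eq:holder}, the graph $\Gamma$ left at the end has $\|T_\Gamma\|_r\lesssim\tau\le|F|^a|G|^b$. Adding the contributions proves \eqref{eq:restricted}.

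Now let $(a,b,c)$ be as in the converse part of the theorem. Then $0<a,b<1$. For small $\gamma>0$, the triple $(a+2\gamma,b+2\gamma,c)$ still satisfies \eqref{eq:C1}--\eqref{eq:C3}. Choosing $\varepsilon$ small in \eqref{eq:restricted}, we obtain
$$\|\T(1_F,1_G)\|_r\lesssim|F|^{a+\gamma}|G|^{b+\gamma}.$$
Let $f$ and $g$ be supported in dyadic cubes $Q$ and $Q'$ of side $\ell_0$, with $\|f\|_p=\|g\|_q=1$. Then $f\le\sum_{i\ge0}2^i1_{E_i}$, where $E_0=Q$ and $E_i=\{f>2^{i-1}\}$ for $i\ge1$, so that $|E_i|\lesssim2^{-ip}$. Decomposing $g$ in the same way gives
$$\|\T(f,g)\|_r^r\lesssim\sum_{i,j\ge0}2^{-(ip+jq)\gamma r}\lesssim1.$$

We remove the support assumption as in \cite{IPS}. Only pairs of cubes within distance one contribute, and each cube belongs to $O(1)$ such pairs. Using $ar+br\ge1$ once more,
$$\|\T(f,g)\|_r^r\lesssim\sum_{\dist(Q,Q')\le1}\|f1_Q\|_p^r\|g1_{Q'}\|_q^r\lesssim\|f\|_p^r\|g\|_q^r.$$
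This completes the proof.\qed

\section{Necessary conditions}\label{sec:necessary}

The conditions \eqref{eq:C1} are necessary for every $r>0$ by \cite[Proposition~14]{BF}. The examples used there also give \eqref{eq:simplex}. Taking every $f_j$ to be the indicator of one large ball gives $\sum_ia_i\ge1$. Next fix $j$, and translate the simplex so that $v_j=0$, which does not change $\Lambda_v$. Take $f_j=1_{B(0,\delta)}$, and for $i\ne j$ let $f_i$ be the indicator of $\{||x|-|v_i||<\delta\}$. Then $\Lambda_v\approx\delta^d$, and letting $\delta\to0$ gives the second condition in \eqref{eq:simplex}.

It remains to prove \eqref{eq:C2} and \eqref{eq:C3}. The example for \eqref{eq:C3} thickens the classical Lenz configuration of two orthogonal spheres; see \cite{OO} for discretized unit distance problems.

\begin{proposition}
Suppose that \eqref{eq:main} holds, where $0<r\le\infty$. If $d\ge3$, then \eqref{eq:C2} holds. If $d\ge4$, then \eqref{eq:C3} holds.
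\end{proposition}

\begin{proof}
Since $\T$ is symmetric, it suffices to prove the first inequality of each pair. Let $\delta$ be small.

For \eqref{eq:C2}, let $F$ be the $\delta$-neighborhood of the segment $\{te_1:|t|\le\sqrt\delta\}$, and put
\begin{align*}
G&=\{z:||z|-1|\le C\delta,\ |z_1|\le\sqrt\delta\},\\
H&=\{te_1+u:|t|\le\sqrt\delta,\ u\in S^{d-1},\ \tfrac14\le u_1\le\tfrac12\}.
\end{align*}
Then $|F|\approx\delta^{d-\frac12}$, $|G|\approx\delta^{\frac32}$ and $|H|\approx\delta^{\frac12}$. Let $x=te_1+u\in H$. The points $y\in S_x$ within $\delta$ of $te_1$ have $\sigma_x$-measure $\approx\delta^{d-1}$. For each of them, the third vertex $z$ is uniformly distributed on the $(d-2)$-sphere $S_x\cap S_y$.

On this sphere, $z_1$ ranges over an interval with center $\frac{u_1}{2}+O(\sqrt\delta)$ and half-length at least $\frac34-O(\delta)$. Since $d\ge3$, a proportion $\gtrsim\sqrt\delta$ of the sphere has $|z_1|\le\sqrt\delta$. These points lie in $G$, because $|z|^2=1+2z\cdot y-|y|^2=1+O(\delta)$. Hence $\T(1_F,1_G)\gtrsim\delta^{d-\frac12}$ on $H$, and \eqref{eq:main} gives
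$$\delta^{d-\frac12+\frac c2}\lesssim\delta^{(d-\frac12)a+\frac32b}.$$
Letting $\delta\to0$ proves \eqref{eq:C2}.

For \eqref{eq:C3}, write $\R^d=\R^2\times\R^{d-2}$ and put
$$F_0=\{(y',0):|y'|^2=\tfrac12\},\qquad G_0=\{(0,z''):|z''|^2=\tfrac12\}.$$
Every point of $F_0$ is at distance one from every point of $G_0$. The $\delta$-neighborhoods $F$ and $G$ of these sets have measures $\approx\delta^{d-1}$ and $\approx\delta^3$.

Let $x=(x',x'')$ range over a small fixed ball about a point with $|x'|=|x''|=\frac12$. The sphere $S_x$ meets $F_0$ where $2x'\cdot y'=|x|^2-\frac12$, which gives two points. It meets $G_0$ where $2x''\cdot z''=|x|^2-\frac12$, which gives a $(d-4)$-sphere of radius $\approx1$. So the set
$$\{(u,v)\in\mathcal I:x-u\in F_0,\ x-v\in G_0\}$$
contains $\gtrsim\delta^{4-d}$ points that are $2\delta$-separated. The $\delta$-ball in $\mathcal I$ about each of them has $\lambda$-measure $\approx\delta^{2d-3}$. Thus $\T(1_F,1_G)\gtrsim\delta^{d+1}$ on a fixed ball, and \eqref{eq:main} gives $\delta^{d+1}\lesssim\delta^{(d-1)a+3b}$. This proves \eqref{eq:C3}.
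\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBCF} J. Bennett, N. Bez, S. Buschenhenke, M. G. Cowling and T. C. Flock, \emph{On the nonlinear Brascamp--Lieb inequality}, Duke Math. J. 169 (2020).

\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. 12 (2005), 443--457.

\bibitem{BF} T. Borges and B. Foster, \emph{Bounds for lacunary bilinear spherical and triangle maximal functions}, J. Fourier Anal. Appl. 30 (2024), Paper No. 55.

\bibitem{Ch} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat. Math. Res. Notices (1998).

\bibitem{CLM} B. Cook, N. Lyall and \'A. Magyar, \emph{Multilinear maximal operators associated to simplices}, J. Lond. Math. Soc. 104 (2021).

\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. 20 (1992).

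\bibitem{GIKL} A. Greenleaf, A. Iosevich, B. Krause and A. Liu, \emph{Bilinear generalized Radon transforms in the plane}, arXiv:1704.00861.

\bibitem{Gr1} P. T. Gressman, \emph{On multilinear determinant functionals}, arXiv:0911.1283.

\bibitem{Gr2} P. T. Gressman, \emph{Testing conditions for multilinear Radon--Brascamp--Lieb inequalities}, arXiv:2201.12201.

\bibitem{IPP} A. Iosevich, E. A. Palsson and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.

\bibitem{IPS} A. Iosevich, E. A. Palsson and S. R. Sovine, \emph{Simplex averaging operators: quasi-Banach and $L^p$-improving bounds in lower dimensions}, arXiv:2109.09017.

\bibitem{Lit} W. Littman, \emph{$L^p$--$L^q$-estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. 23 (1973).

\bibitem{Ob} D. M. Oberlin, \emph{Multilinear proofs for two theorems on circular averages}, Colloq. Math. 63 (1992).

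\bibitem{OO} D. Oberlin and R. Oberlin, \emph{Unit distance problems}, arXiv:1209.6537.

\bibitem{PS} E. A. Palsson and S. R. Sovine, \emph{The triangle averaging operator}, J. Funct. Anal. 279 (2020), 108671.

\bibitem{Rose} A. Rose, \emph{A multilinear version of Phong--Stein rotational curvature}, arXiv:2612.00843.

\bibitem{Sch} W. Schlag, \emph{On continuum incidence problems related to harmonic analysis}, J. Funct. Anal. 201 (2003).

\bibitem{Str} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. 148 (1970).

\bibitem{Wo} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana 11 (1995).

\end{thebibliography}

\end{document}
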